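\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Nf}{\mathfrak N}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\Lf}{\mathfrak L}
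\newcommand{\Ms}{\mathsf M}
\newcommand{\Ns}{\mathsf N}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Punct}{\mathsf{Punct}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\bl}{\mathsf b}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Punctured invariants from root stacks of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the genus zero refined punctured Gromov--Witten classes of a simple normal crossings pair as explicit finite sums of orbifold classes of a root stack of any sufficiently fine blowup. Contact orders may have either sign and descendants are allowed. The coefficients are polynomial parts of ratios of Euler classes. The formula extends to punctured classes cut out by piecewise polynomial conditions at the markings. The comparison stated by Battistella, Nabijou and Ranganathan instead equates the two theories of the blowup itself. We show that this can fail once three boundary divisors meet: for certain numerical data on $(\PP^1)^3$, the two theories differ on every blowup.
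\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Outline}
Let $X$ be a smooth projective variety and $D=D_1+\cdots+D_k$ a simple normal crossings divisor. \textbf{Numerical data} $\Lambda$ consist of a curve class $\beta$ and contact orders $\alpha_1,\ldots,\alpha_n\in\Z^k$ with $\sum_i\alpha_{ij}=D_j\cdot\beta$. Rational curves with these data can be counted using punctured logarithmic maps \cite{ACGS}, or using twisted maps to a root stack \cite{ACW,FWY,TY}.

Battistella, Nabijou and Ranganathan \cite{BNR} construct a refined virtual class on the punctured space. For smooth $D$ they identify it with the orbifold class, up to a power of the rooting parameter. For general $D$ their main theorem \cite[Theorem~B]{BNR} asserts the same identity on every slope-sensitive blowup $X'\to X$. As they point out, this is a \emph{level by level} statement. It compares the two theories of $X'$ with each other and does not compute the theory of $X$, because the refined class changes under blowups.

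This paper has two results.
\begin{enumerate}
\item \textbf{A formula for the original pair.} The refined punctured classes of $(X|D)$ itself are explicit combinations of orbifold classes of any sufficiently fine blowup.
\item \textbf{Failure level by level.} Once three components of $D$ meet, there may be no blowup at all on which the two theories agree.
\end{enumerate}

The closest earlier results, besides \cite{BNR}, are the following. Nonnegative contact orders are the subject of \cite{BNRroots}. Johnston expresses punctured classes of a blowup in terms of those of $X$, and gives orbifold descriptions of the invariants used in intrinsic mirror symmetry \cite{J1,J2}. Herr, Holmes and Spelier \cite{HHS} construct a different virtual class, which is birationally invariant after summing over all lifts of the numerical data. The need for such a sum is their observation. For a comparison in genus one see \cite{Wang}.

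\subsection{The key construction: transforming the insertions}
For $\alpha\in\Z^k$ put
\[
D_\alpha=\bigcap_{\alpha_j\neq0}D_j,\qquad e_\alpha(z)=\prod_{\alpha_j<0}(D_j+\alpha_jz).
\]
Let $\bl\colon(X'|D')\to(X|D)$ be an iterated blowup of strata. The vector $\alpha$ has finitely many lifts to a contact order $\alpha'$ for $X'$ (Section~\ref{sec:lifts}). For each lift and each $d\geq0$ define
\[
K^d_{\alpha,\alpha'}(z)=\left[\frac{z^d\,\bl^*e_\alpha(z)}{e_{\alpha'}(z)}\right]_+\in A^*(D'_{\alpha'})[z].
\]
Here the quotient is expanded in powers of $z^{-1}$, and $[\ \cdot\ ]_+$ is the polynomial part.

\subsection{Main results}
Let $X'_\br$ be the root stack of $X'$ along the components $D'_\rho$, with distinct large primes $r_\rho$ as rooting parameters. For numerical data $\Lambda'$ on $X'$, let $\br^{\Lambda'}$ be the product of $r_\rho$ over the pairs $(i,\rho)$ with $\alpha'_{i\rho}<0$.

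\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
Fix $(X|D)$ and genus zero numerical data $\Lambda$. For every sufficiently fine iterated blowup $X'\to X$ and all $d_1,\ldots,d_n\geq0$,
\[
\prod_{i=1}^n\psi_i^{d_i}\cap[\Punct_\Lambda(X|D)]^\rf
=\sum_{\Lambda'\text{ lifting }\Lambda}\br^{\Lambda'}\prod_{i=1}^nK^{d_i}_{\alpha_i,\alpha'_i}(\psi_i)\cap[\Orb_{\Lambda'}(X'_\br)]^\vir
\]
after pushforward to $\Ms_{0,n,\beta}(X)\times_{X^n}\prod_iD_{\alpha_i}$.
\end{mainthm}

``Sufficiently fine'' is an explicit condition (Definition~\ref{def:fine}) which can always be met and is stable under further blowups. The refined class is one member of a family of punctured classes indexed by piecewise polynomials, and Theorem~\ref{thm:main} computes all of them.

Suppose that every marking has at most one negative contact order, and that all $d_i=0$. Then only lifts with the same number of negative orders at each marking contribute. At a puncture, $K^0_{\alpha,\alpha'}$ is the negative entry of $\alpha$ divided by the negative entry of $\alpha'$. So in this case primary punctured invariants of $X$ are positive combinations of primary orbifold invariants of $X'$.

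The second theorem shows that the pushforward to $X$ cannot be avoided.

\begin{mainthm}[Theorem~\ref{thm:never}]\label{thm:B}
Let $X=(\PP^1)^3$ with its toric boundary. There are genus zero numerical data with nonnegative contact orders such that, on every iterated blowup $X'$, the logarithmic and orbifold invariants of $X'$ for the nonnegative lift of these data differ.
\end{mainthm}

\subsection{Subtleties of rank three}
Theorem~\ref{thm:B} contradicts \cite[Theorem~B]{BNR} as stated. It also contradicts the form of \cite[Theorem~X]{BNRroots} which equates virtual classes on the blowup. The difficulty lies in a single step. The comparison in \cite[Theorem~5.1]{BNR} assumes that the pair is \emph{itself} slope-sensitive, so that no edge has two positive slopes. A slope-sensitive blowup need not have this property with respect to its own boundary. Indeed, after adding the ray $e_0=e_1+e_2+e_3$, the slope $-e_3$ becomes $e_1+e_2-e_0$. Example~\ref{ex:twopoints} turns this into a counterexample that can be checked by hand.

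For nonnegative contact orders and primary insertions, Theorem~\ref{thm:A} proves the convergence statement of \cite{BNRroots} with a stronger condition on the blowup. Example~\ref{ex:depth} shows that some strengthening is necessary.

\subsection{Proof highlights}
We pass through the naive theory of \cite{NR,BNRroots,BNR}, which agrees with the orbifold theory for every pair (Section~\ref{sec:theories}). When a naive map to $X'$ is stabilised in $X$, chains of rational curves are contracted to nodes and to markings (Section~\ref{sec:blowup}). We treat the two kinds of chain separately.
\begin{itemize}
\item \textbf{Edges} (Section~\ref{sec:edges}). A chain over a node is a broken orbit of a one-parameter subgroup. Such a chain need not be a limit of orbits; compare \cite{KSZ}. We show that a naive map to $X'$ nevertheless becomes smoothable, at the level of universal targets, after projecting to $X$. The argument is Fourier--Motzkin elimination along the dual tree.
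\item \textbf{Legs} (Section~\ref{sec:legs}). Following \cite{HHS}, we give each leg a finite length. Localisation with respect to this length produces one fixed locus for each lift $\alpha'$, and a residue produces $K^d_{\alpha,\alpha'}$. This step is modelled on master space proofs of quasimap wall-crossing \cite{Zhou}.
\end{itemize}

\subsection{Prospects}
The argument for edges uses that the dual graph is a tree, and we make no claim in positive genus. We also do not reach the class of every tropical type in \cite{ACGS}. That would require a formula of a different shape: for smooth $D$ and two punctures, the class of the one-vertex type already has larger dimension than the orbifold class.

\subsection*{Conventions and notation}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Curves have genus zero, and $\beta\neq0$ or $n\geq3$. Chow groups have rational coefficients. For intersection theory on Artin stacks we use \cite{Kresch,Manolache} and \cite[Appendix~B]{BS}, restricting to finite type open substacks when needed. Cotangent classes $\psi_i$ are those of coarse curves.

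A map $x$ to $\A=[\Aff^1/\Gm]$ is a line bundle with a section. We multiply these by tensor product and write $x=0$ when the section vanishes. We also write $x$ for the first Chern class, and $x^!$ for intersection with the pseudo-divisor $x$, which takes values in the Chow groups of the locus $x=0$.

\section{Naive and weighted punctured theories}\label{sec:theories}

\subsection{Horizontal sections}
We use a model of the naive space which is a closed substack of the space of ordinary maps, in the spirit of \cite{Gathmann}. Let $\Mf(\A^k)$ be the stack of $n$-marked prestable curves $C/S$ with line bundles and sections $(L_j,s_j)_{j=1}^k$. Given $\alpha=(\alpha_1,\ldots,\alpha_n)$, restrict to the locus where the total degree is $\sum_i\alpha_i$. The dual graph $\Gamma$ of a fibre is a tree. Its oriented edges therefore have unique \textbf{slopes} $m_e\in\Z^k$, changing sign with the orientation, such that
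\[
(\deg L_j|_{C_v})_{j}=\sum_{e\text{ leaving }v}m_e+\sum_{p_i\in C_v}\alpha_i .
\]

Let $x,x'\in\A^k(S)$, $\ell\in\A(S)$ and $m\in\Z^k$. A \textbf{step} from $x$ to $x'$ of slope $m$ and length $\ell$ is a collection of isomorphisms
\begin{equation}\label{eq:step}
x'_j\cong x_j\ell^{m_j}\quad(m_j\geq0),\qquad x_j\cong x'_j\ell^{-m_j}\quad(m_j<0).
\end{equation}

\begin{lemma}\label{lem:horizontal}
Each $L_j$ has a unique connection $\nabla_j\colon L_j\to L_j\otimes\omega_{C/S}(\sum p_i)$ with residue $-\alpha_{ij}$ at $p_i$. Work \'etale locally near a fibre with dual graph $\Gamma$ and smoothing parameters $\ell_e$, and fix the slopes. Then a choice of $(L_j,s_j)_j$ with all $\nabla_js_j=0$ is equivalent to:
\begin{itemize}
\item a \textbf{position} $x_v\in\A^k(S)$ for each vertex, with $x_{v,j}=0$ whenever $p_i\in C_v$ and $\alpha_{ij}<0$;
\item a step from $x_v$ to $x_w$ of slope $m_e$ and length $\ell_e$, for each edge $e$ from $v$ to $w$.
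\end{itemize}
\end{lemma}

\begin{proof}
We may take $k=1$. The slopes and contact orders define a piecewise linear function on the tropicalisation of $C/S$, and hence a line bundle with the multidegree of $L$. As the genus is zero, this differs from $L$ by a pullback from $S$. Choose a coordinate $z_i$ at $p_i$, and coordinates $zz'=\ell_e$ at the node $e$, with $z$ on the branch of $v$. Then $L$ has frames $b_v$ along the non-special points of $C_v$, $b_i$ at $p_i$, and $b_e$ at the node, related by
\[
b_v=z_i^{\alpha_i}b_i,\qquad b_v=z^{m_e}b_e,\qquad b_w=(z')^{-m_e}b_e .
\]
Ratios of the $b_v$ are pulled back from $S$. So there is a connection for which the $b_v$ are horizontal, and it has the required residues. It is unique because $\omega_{C/S}$ has no sections.

Along $C_v$ a horizontal section is $x_vb_v$ with $x_v\in\OO_S$. In the frame $b_i$ it is an eigenvector of $z_i\partial_{z_i}$ with eigenvalue $\alpha_i$. It is thus an $\OO_S$-multiple of $z_i^{\alpha_i}$ if $\alpha_i\geq0$, and zero if $\alpha_i<0$. Orient $e$ so that $m_e\geq0$. Expanding in powers of $z$ and $z'$ shows in the same way that the section is an $\OO_S$-multiple of $z^{m_e}b_e$. This says that $x_w=x_v\ell_e^{m_e}$.
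\end{proof}

Let $\Nf_\alpha\subseteq\Mf(\A^k)$ be the closed substack where all $\nabla_js_j$ vanish. The morphism
\[
\mu\colon\Ms_{0,n,\beta}(X)\to\Mf(\A^k)
\]
has a perfect obstruction theory given by the logarithmic tangent bundle. The \textbf{naive space} is $\Ns_\Lambda(X|D)=\mu^{-1}(\Nf_\alpha)$. On it, $\ev_i$ factors through $D_{\alpha_i}$.

Write $\Nf_0$ for the stack with all contact orders zero, and $y_i\colon\Nf_0\to\A^k$ for evaluation at $p_i$. By the lemma, the twist $L_j\mapsto L_j(-\sum_i\alpha_{ij}p_i)$ identifies
\[
\Nf_\alpha=\{y_{ij}=0\text{ whenever }\alpha_{ij}<0\}\subseteq\Nf_0 .
\]
This is a variant of the positivisation of \cite[Section~4.3]{BNR}. On $\Nf_\alpha$ we have
\begin{equation}\label{eq:offset}
y_{ij}=c_1(L_j|_{p_i})+\alpha_{ij}\psi_i .
\end{equation}

\subsection{Virtual classes}
Let $\Pf_k$ be the smooth stack of marked curves with $k$ line bundles of total degree zero. Near a point with dual graph $\Gamma=(V,E)$, it has a smooth chart on which the $\ell_e$ define a smooth map to $\Aff^E$. Over this chart $\Nf_0$ is the pullback of
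\[
Z_\Gamma=\{(\ell_e,x_v):\text{the equations \eqref{eq:step} hold along every edge}\}\subseteq\Aff^E\times(\Aff^k)^V.
\]
Let $\Mf^\circ\subseteq\Nf_0$ be the open locus of smooth curves with nowhere vanishing sections. It is irreducible of dimension $n-3$. It corresponds to the torus in $Z_\Gamma$ on which all coordinates are nonzero.

\begin{lemma}\label{lem:lci}
For $k=1$ the stack $\Gf:=\Nf_0$ is an integral local complete intersection, and $\Mf^\circ$ is dense in it.
\end{lemma}

\begin{proof}
There are $|E|$ equations, so every component of $Z_\Gamma$ has dimension at least $|V|=|E|+1$. The locus where no $\ell_e$ vanishes is $\Gm^E\times\Aff^1$. Suppose that exactly $c\geq1$ of the $\ell_e$ vanish, and contract the other edges. Each of the $c+1$ remaining vertices carries one parameter, and these satisfy at least one nontrivial linear equation. So this locus has dimension at most $(|E|-c)+c=|E|$. Hence $Z_\Gamma$ is an irreducible, generically reduced complete intersection.
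\end{proof}

For general $k$, the stack $\Nf_0$ is the fibre product over $\Pf_k$ of $k$ smooth base changes $g_j$ of the local complete intersection morphism $\Gf\to\Pf_1$. Define
\[
[\Nf_0]^\vir=g_1^!\cdots g_k^![\Pf_k],\qquad
[\Nf_\alpha]^\rf=\prod_{\alpha_{ij}<0}y_{ij}^!\,[\Nf_0]^\vir,\qquad
[\Ns_\Lambda(X|D)]^\rf=\mu^![\Nf_\alpha]^\rf .
\]
The first class has dimension $n-3$ and restricts to $[\Mf^\circ]$.

\subsection{Weighted punctured classes}\label{sec:weights}
Let $\Log_0$ be the stack of logarithmic maps to $\A^k$ with zero contact orders. In the chart above it is the normalisation of the closure of the torus in $Z_\Gamma$, since both are defined by the cone of edge lengths and vertex positions. So it is integral, finite over $\Nf_0$, and contains $\Mf^\circ$. In the language of \cite[Sections~1.3--1.4]{BNR}, the $y_{ij}$ with $\alpha_{ij}<0$ are the puncturing offsets, the stack of punctured maps to $\A^k$ is the preimage of $\Nf_\alpha$ in $\Log_0$, and
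\[
[\Punct_\Lambda(X|D)]^\rf=\mu^!\prod_{\alpha_{ij}<0}y_{ij}^!\,[\Log_0].
\]

We allow more general conditions, using the homological piecewise polynomials of \cite{PRSS}. A \textbf{weight} for $\alpha\in\Z^k$ is a piecewise polynomial $P$ on a subdivision of $\Rp^k$ which vanishes on the facet $x_j=0$ whenever $\alpha_j<0$. Choose an iterated stellar subdivision $\Sigma_1$ on whose cones $P$ is polynomial. Let $Y_1\to\Aff^k$ be its toric variety and $\Y_1=[Y_1/T]$, where $T=\Gm^k$. Then $P$ is uniquely a combination of monomials in the boundary divisors of $\Y_1$, each supported on a cone. For each monomial that occurs, the intersection of its divisors lies over $\{x_j=0\text{ for }\alpha_j<0\}$. So for any $y\colon B\to\Y_1$, intersecting with these pseudo-divisors defines an operation
\[
P(y)^!\colon A_*(B)\to A_*\big(B\cap\{x_j=0\text{ for }\alpha_j<0\}\big).
\]
It commutes with proper pushforward, and it is unchanged if $y$ is lifted to a refinement of $\Sigma_1$.

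\begin{definition}
Let $P=(P_1,\ldots,P_n)$ be weights for $\alpha_1,\ldots,\alpha_n$, polynomial on the cones of $\Sigma_1$. Let $\Log_1\to\Log_0$ be a logarithmic modification on which all $y_i$ lift to $\Y_1$. The \textbf{weighted class} $[\Punct_\Lambda(X|D)]^P$ is obtained by pushing $\prod_iP_i(y_i)^![\Log_1]$ forward to the stack of punctured maps to $\A^k$ and applying $\mu^!$.
\end{definition}

This is independent of the choices. The weights $P_i=\prod_{\alpha_{ij}<0}x_j$ give the refined class.

\subsection{Root stacks}
Let $\Orb_\Lambda(X_\br)$ be the space of twisted stable maps with age $\alpha_{ij}/r_j$ modulo $1$ at $p_i$ along $D_j$. We use the following part of \cite[Theorem~5.1]{BNR}, which holds with no sensitivity hypothesis.

\begin{proposition}\label{prop:roots}
If the $r_j$ are distinct primes, large in terms of $\Lambda$, then $\br^\Lambda[\Orb_\Lambda(X_\br)]^\vir$ pushes forward to $[\Ns_\Lambda(X|D)]^\rf$.
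\end{proposition}

The naive class of \cite{BNR} is built from the normalisation of $\Gf$, so it pushes forward to ours. For orientation we recall the argument. The orbifold obstruction theory splits as a sum over $j$, which reduces the claim to the target $\A$. With the negative contact orders set to zero, the stack of twisted maps is proper and birational over $\Gf$, and its virtual class is its fundamental class \cite{ACW}. Restoring a puncture intersects this class with an $r$th root of $y_i$ \cite[Section~4.3]{BNR}, which accounts for a factor $r^{-1}$.

\section{Statement of the formula}

\subsection{Blowups and lifts}\label{sec:lifts}
Let $\Sigma'$ be an iterated stellar subdivision of $\Rp^k$, with ray generators $\nu_1,\ldots,\nu_{k'}$ and toric variety $Y$. The stack $\Y=[Y/T]$ is open in $\A^{k'}$. The associated \textbf{iterated blowup} is $X'=X\times_{\A^k}\Y$. Its boundary divisors $D'_\rho$ are indexed by the rays, and some may be empty.

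A \textbf{lift} of $m\in\Z^k$ is a vector $m'\in\Z^{k'}$ with $\sum_\rho m'_\rho\nu_\rho=m$ whose support spans a cone of $\Sigma'$. We will often use the following consequence of linear independence:
\begin{equation}\label{eq:unique}
\text{two lifts of $m$ supported on a common cone are equal.}
\end{equation}
In particular there are finitely many lifts, and the only lift of $0$ is $0$. A lift of $\Lambda$ is numerical data $\Lambda'$ for $X'$ such that $\bl_*\beta'=\beta$ and each $\alpha'_i$ lifts $\alpha_i$. Then $\bl(D'_{\alpha'_i})\subseteq D_{\alpha_i}$.

\subsection{Fineness}
Fix $\Lambda$, weights $P$, and $\Sigma_1$ as in Section~\ref{sec:weights}. For the refined class take $\Sigma_1=\Rp^k$. Let $\mathsf S\subseteq\Z^k$ be the finite set of slopes of maps in $\Ns_\Lambda(X|D)$, and let $R$ be the largest radius of their dual graphs.

Let $H_0$ be the set of linear forms on $\Z^k$ consisting of the coordinates, the dual bases of the maximal cones of $\Sigma_1$, and their negatives. Define
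\[
H_{s+1}=H_s\cup\left\{\frac{h'(m)\,h-h(m)\,h'}{\gcd(h(m),h'(m))}\ :\ h,h'\in H_s,\ m\in\mathsf S,\ h(m)>0,\ h'(m)>0\right\}.
\]
Each $H_s$ is finite and closed under negation.

\begin{definition}\label{def:fine}
The blowup is \textbf{fine} for $(\Lambda,P)$ if no $h\in H_R$ changes sign on a cone of $\Sigma'$.
\end{definition}

Fineness is preserved by further blowups, and it implies that $\Sigma'$ refines $\Sigma_1$. Fine blowups exist: by \cite[Section~2]{DCP}, the sign changes of a linear form can be removed by finitely many stellar subdivisions along two-dimensional cones on which it changes sign. For $k=2$ and the refined class, fineness says that the slopes in the positive quadrant span rays of $\Sigma'$. Thus the definition iterates the construction behind slope-sensitivity.

\subsection{Main theorem}
Write a weight $P$ as a polynomial in the boundary divisors of $\Y$. Let $P(D'+\alpha'z)$ be the result of substituting $D'_\rho+\alpha'_\rho z$ for the $\rho$th divisor. This is well defined on $D'_{\alpha'}$, where monomials not supported on a cone give zero. Put
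\[
K^d_{P,\alpha'}(z)=\left[\frac{z^d\,P(D'+\alpha'z)}{e_{\alpha'}(z)}\right]_+ .
\]
For $P=\prod_{\alpha_j<0}x_j$ this is $K^d_{\alpha,\alpha'}$. In $K^d_{P,\alpha'}(\psi_i)$ the coefficients are pulled back by $\ev_i$.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
Let $X'\to X$ be fine for $(\Lambda,P)$, and let the $r_\rho$ be distinct large primes. For all $d_i\geq0$,
\[
\prod_{i=1}^n\psi_i^{d_i}\cap[\Punct_\Lambda(X|D)]^P
=\sum_{\Lambda'\text{ lifting }\Lambda}\br^{\Lambda'}\prod_{i=1}^nK^{d_i}_{P_i,\alpha'_i}(\psi_i)\cap[\Orb_{\Lambda'}(X'_\br)]^\vir
\]
after pushforward to $\Ns_\Lambda(X|D)$.
\end{theorem}

\begin{example}
Take $\PP^2$ relative to two lines, in degree one, with $\alpha_1=(2,2)$ and $\alpha_2=(-1,-1)$, as in \cite[Section~1.5]{BNR}. The blowup of the intersection point is fine. The unique lift has contact orders $2$ and $-1$ along the exceptional curve $E$. Its naive space is $E\cong\PP^1$, and $\psi_2=0$. We find $K^0_{\alpha_2,\alpha_2'}=[z^2/(E-z)]_+=-z-E$, so the refined class has degree $-E^2=1$. The weight $P_2=\min(x_1,x_2)$ gives $K^0_{P_2,\alpha'_2}=1$ and the class $[\PP^1]$, whose dimension exceeds that of the refined class.
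\end{example}

\begin{example}
Take $\mathbb F_1$ relative to a fibre $D_1$ and the $(-1)$-curve $D_2$, with $\beta=D_2$ and $\alpha_1=(1,-1)$. This is the degree one version of the counterexample to birational invariance in \cite[Section~6.2]{BNR}. The refined invariant is $1$. Blow up $D_1\cap D_2$. There are two lifts, $(1,0,-2)$ and $(-1,2,0)$ with respect to $(E,D_1',D_2')$. The first counts the curve $D_2'$ and has coefficient $\frac12$. The second counts $D_2'$ joined to a double cover of $E$, with an automorphism of order two, and has coefficient $1$. The theorem reads $1=\frac12\cdot1+1\cdot\frac12$.
\end{example}

\section{Naive maps to a blowup}\label{sec:blowup}

In this section the blowup is arbitrary. Following \cite{AW}, let $\Mf(\Y\to\A^k)$ parametrise a prestable map $C\to\A^k$ together with a stable map $C'\to C\times_{\A^k}\Y$. We require that $\tau\colon C'\to C$ preserves the markings and has degree one over each component. We use three standard properties.

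First, $\Y\to\A^k$ is projective. So once the total degrees on $C'$ are fixed, the map to $\Mf(\A^k)$ is proper and of Deligne--Mumford type. Second, the map to $\Mf(\A^{k'})$ is \'etale, since $\tau$ deforms uniquely with $C'$, and line bundles of degree zero on the contracted components descend with their sections. Third, the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\coprod_{\bl_*\beta'=\beta}\Ms_{0,n,\beta'}(X')\ar[r]\ar[d]&\Ms_{0,n,\beta}(X)\ar[d,"\mu"]\\
\Mf(\Y\to\A^k)\ar[r]&\Mf(\A^k)
\end{tikzcd}
\end{equation}
is cartesian. Its vertical maps have compatible obstruction theories, because $\bl$ is logarithmically \'etale and $R\tau_*\OO_{C'}=\OO_C$.

For lifts $\alpha'=(\alpha'_1,\ldots,\alpha'_n)$, let $\Nf'_{\alpha'}\subseteq\Mf(\Y\to\A^k)$ be the closed substack where the $k'$ sections on $C'$ are horizontal. It inherits a class $[\Nf'_{\alpha'}]^\rf$ by \'etale pullback. Define $\Nf'_0$ and $[\Nf'_0]^\vir$ in the same way. Products of horizontal sections are horizontal, and by uniqueness the connections are compatible with $\tau$. We obtain proper maps
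\[
\Nf'_{\alpha'}\to\Nf_\alpha,\qquad\Nf'_0\to\Nf_0 .
\]
Choose a combination of boundary divisors of $\Y$ which is ample over $\A^k$. View it as a linear form $\theta$ on $\Z^{k'}$.

\begin{lemma}\label{lem:chains}
At a geometric point of $\Nf'_{\alpha'}$ or $\Nf'_0$, every positive-dimensional fibre of $\tau$ is a chain over a node or a marking, with two special points on each component. Over a node of slope $m$, the successive slopes are lifts of $m$. Over $p_i$, they are lifts of the contact order at $p_i$, ending with the contact order on $C'$. In both cases $\theta$ strictly increases along the sequence.
\end{lemma}

\begin{proof}
A section with nonzero slope at a node vanishes there. Since $C'$ maps to $\Y$, every slope is therefore supported on a cone. The degree vector of a contracted component maps to $0\in\Z^k$.

If such a component had only one special point, this would be a node, and the degree vector would be the slope at that node. It would then be a lift of $0$, hence zero, contradicting stability. A fibre of $\tau$ is a tree on which the attaching points and markings number at most two, so it is a chain as described. On each component the degree vector is the difference of consecutive slopes. It maps to $0\in\Z^k$, and $\theta$ is positive on it by stability.
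\end{proof}

In particular, on $\Nf'_0$ the map $\tau$ is an isomorphism near the markings. So the classes $\psi_i$ are pulled back from $\Nf_0$, and the $y_i$ lift to maps $\Nf'_0\to\Y$.

\section{Proof: edges}\label{sec:edges}

Assume that the blowup is fine. In this section we replace $\Nf_0$ by the open substack of curves with slopes in $\mathsf S$ and radius at most $R$. This contains the image of $\Ns_\Lambda(X|D)$. Let
\[
\Lf\subseteq\Nf_0\times_{(\A^k)^n}\Y_1^n
\]
be the closure of $\Mf^\circ$. It is integral of dimension $n-3$, and $\Log_1\to\Lf$ is proper and birational.

\begin{proposition}\label{prop:edges}
The image of $\Nf'_0\to\Nf_0\times_{(\A^k)^n}\Y_1^n$ is $\Lf$, and $[\Nf'_0]^\vir$ pushes forward to $[\Lf]$.
\end{proposition}

\subsection{Shadowing broken orbits}
For $m\in\Z^k$ and $y,y'\in Y(\Bbbk)$, write $y\to_my'$ if there are points $y=y^0,\ldots,y^c=y'$ with $c\geq1$ and
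\[
\lim_{\lambda\to0}\lambda^my^{a-1}=\lim_{\lambda\to\infty}\lambda^my^a\qquad(1\leq a\leq c).
\]
By fineness, for each $h\in H_R$ the character $\chi^h$ extends to an equivariant morphism $Y\to\PP^1$. Applying it to each equality shows that if $y\to_my'$ then:
\begin{enumerate}
\item[(a)] $\chi^h(y')=\chi^h(y)$ when $h(m)=0$;
\item[(b)] $\chi^h(y')=0$ when $h(m)>0$ and $\chi^h(y)\neq\infty$.
\end{enumerate}
Let $\mathbb K$ be the field of Puiseux series in $\varpi$. We say that $\xi\in T(\mathbb K)$ \textbf{shadows} $y$ \textbf{at level} $s$ if $\chi^h(\xi)$ reduces to $\chi^h(y)\in\PP^1(\Bbbk)$ for all $h\in H_s$.

\begin{lemma}\label{lem:shadow}
Let $s<R$, $m\in\mathsf S$ and $y\to_my'$. If $\xi$ shadows $y$ at level $s+1$, then there is $\ell\in\mathbb K^*$ with $\val\ell>0$ such that $\ell^m\xi$ shadows $y'$ at level $s$.
\end{lemma}

\begin{proof}
By (a) and the symmetry of $H_s$, only those $h\in H_s$ with $h(m)>0$ impose conditions. For these put $t_h=-\val\chi^h(\xi)/h(m)$, so that
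\[
\val\chi^h(\ell^m\xi)=h(m)(\val\ell-t_h).
\]
Say that $h$ has type $0$, $*$ or $\infty$ according as $\chi^h(y')$ is $0$, lies in $\Bbbk^*$, or is $\infty$. Order the types by $0<*<\infty$. By (b), we have $t_h>0$ for $h$ of type $*$ or $\infty$.

For two such forms put $\delta=\gcd(h(m),h'(m))$ and $g=(h'(m)h-h(m)h')/\delta$. Then $g\in H_{s+1}$ and $g(m)=0$. By (a), $\chi^g(\xi)$ reduces to $\chi^g(y')$. Its valuation is a positive multiple of $t_{h'}-t_h$. If $h$ has smaller type than $h'$, then $\chi^g(y')=0$, so $t_h<t_{h'}$. If both have type $*$, then $t_h=t_{h'}$. Hence there is a rational $t>0$ which exceeds $t_h$ in type $0$, equals $t_h$ in type $*$, and is less than $t_h$ in type $\infty$.

Any $\ell=c\varpi^t$ with $c\in\Bbbk^*$ satisfies the conditions of types $0$ and $\infty$. The conditions of type $*$ read $c^{h(m)}=b_h$, where $b_h\in\Bbbk^*$ is $\chi^h(y')$ divided by the reduction of $\chi^h(\varpi^{tm}\xi)$. Since $\chi^g(\xi)$ reduces to $\chi^g(y')$, we have
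\[
b_h^{h'(m)/\delta}=b_{h'}^{h(m)/\delta}.
\]
These primitive two-term relations generate all linear relations among the integers $h(m)$. Indeed, after localising at a prime, one of the integers divides all the others. So $h(m)\mapsto b_h$ defines a homomorphism from a subgroup of $\Z$ to $\Bbbk^*$. It extends to $\Z$ because $\Bbbk^*$ is divisible. Take $c$ to be the image of $1$.
\end{proof}

\subsection{Smoothing along the tree}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
Take a $\Bbbk$-point of $\Nf'_0$, and let $\Gamma$ be the dual graph of $C$. Trivialise the line bundles of one position and of all smoothing parameters of $C'$. The positions become points $x'_v$ in the open subset $U\subseteq\Aff^{k'}$ of which $Y$ is the quotient. Let $y_v\in Y$ and $x_v\in\Aff^k$ be their images. The image point of $\Nf_0$ is represented by $(0,(x_v))\in Z_\Gamma$.

Along an edge of $C'$ from $v$ to $w$ with slope $m'$, the equations \eqref{eq:step} with $\ell=0$ say that
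\[
\lim_{\lambda\to0}\lambda^{m'}x'_v=\lim_{\lambda\to\infty}\lambda^{m'}x'_w .
\]
This limit is the image of the node, so it lies in $U$. By Lemma~\ref{lem:chains}, we get $y_v\to_{m_e}y_w$ for every edge $e$ of $\Gamma$ from $v$ to $w$.

Root $\Gamma$ at a vertex $v_0$ within distance $R$ of all others. Choose $\xi_{v_0}\in T(\mathbb K)$ specialising to $y_{v_0}$. It shadows $y_{v_0}$ at level $R$. Apply Lemma~\ref{lem:shadow} along the edges, moving away from the root. We obtain $\xi_v\in T(\mathbb K)$ and $\ell_e\in\mathbb K^*$ with $\val\ell_e>0$ and $\xi_w=\ell_e^{m_e}\xi_v$, such that every $\xi_v$ shadows $y_v$ at level $0$.

Thus $(\ell_e,\xi_v)$ is a $\mathbb K$-point of the torus in $Z_\Gamma$. By the choice of $H_0$ it specialises to $(0,(x_v))$, and each $\xi_v$ specialises to the image of $y_v$ in $Y_1$. So our point maps into $\Lf$.

The pushforward of $[\Nf'_0]^\vir$ is now a class of dimension $n-3$ on the integral stack $\Lf$ of the same dimension. It equals $[\Lf]$ because the map is an isomorphism over $\Mf^\circ$.
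\end{proof}

\section{Proof: legs}\label{sec:legs}

Fineness is not used until Section~\ref{sec:end}.

\subsection{Stacks of chains}
Fix a single vector $\alpha\in\Z^k$. Number its lifts $\alpha^1,\ldots,\alpha^N$ so that $\theta(\alpha^a)$ is nondecreasing. For $0\leq b\leq N$ let $\E_b$ be the stack of tuples
\[
y^0,\ldots,y^b\in\Y,\qquad \ell_1,\ldots,\ell_b\in\A,
\]
with a step from $y^{a-1}$ to $y^a$ of slope $\alpha^a$ and length $\ell_a$ for each $a$. We impose the open condition that each $Z(y^{a-1})\cup Z(y^a)$ spans a cone, where $Z(y)$ is the set of vanishing coordinates of $y$. If $\ell_a=0$, this union contains $\supp\alpha^a$.

The stack $\E_b$ is open in the zero locus of the $k'b$ equations \eqref{eq:step} on a vector bundle of rank $k'b$ over $\Y\times\A^b$. This defines $[\E_b]^\vir$.

Inside the open substack of $\E_{a-1}$ where $Z(y^{a-1})\cup\supp\alpha^a$ spans a cone, define
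\[
\W_a=\{y^{a-1}_\rho=0\text{ for }\alpha^a_\rho<0\},\qquad
[\W_a]^\rf=\prod_{\alpha^a_\rho<0}(y^{a-1}_\rho)^!\,[\E_{a-1}]^\vir .
\]
Write $t_a=\ell_1+\cdots+\ell_{a-1}\in A^1(\W_a)$. All these stacks map to $\Y$ by $y^0$.

For stacks $B,B'$ over the smooth stack $\Y$, with classes $\zeta,\zeta'$, put
\[
\zeta\cdot\zeta'=\Delta_\Y^!(\zeta\times\zeta')\in A_*(B\times_\Y B').
\]
In each variable this commutes with proper pushforward, smooth pullback and intersection with pseudo-divisors, and $\zeta\cdot[\Y]=\zeta$. So $\zeta\cdot[\W_a]^\rf$ is obtained from $\zeta$ by adding the variables and imposing the equations that define $\W_a$.

\begin{lemma}\label{lem:factor}
For each marking let $\W^{(i)}$ be the stack $\W_a$ attached to the lift $\alpha'_i=\alpha_i^a$. Then
\[
\Nf'_{\alpha'}=\Nf'_0\times_{\Y^n}\prod_i\W^{(i)},\qquad
[\Nf'_{\alpha'}]^\rf=[\Nf'_0]^\vir\cdot\prod_i[\W^{(i)}]^\rf .
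\]
The cotangent classes $\psi'_i$ of $C'$ and $\psi_i$ of $C$ satisfy $\psi'_i=\psi_i+t_a$.
\end{lemma}

\begin{proof}
Given a curve $C/S$, a marking $p$ and $\ell\in\A(S)$, let $C[\ell]$ be the pullback of the blowup of $C\times\A$ along $p\times B\Gm$. Where $\ell=0$, the marking has moved onto a new rational component. The new node has smoothing parameter $\ell$, and the new cotangent class is $\psi+\ell$. By iteration, the curves $C[\ell_1,\ldots,\ell_b]$ identify $\A^b$ with the stack of expansions of $(C,p)$ whose new nodes are labelled increasingly by elements of $\{1,\ldots,b\}$; see \cite{ACFW}. The map $(C,\ell_1,\ldots,\ell_b)\mapsto C[\ell_1,\ldots,\ell_b]$ to the stack of prestable curves is \'etale.

Take an object of $\Nf'_{\alpha'}$. By Lemma~\ref{lem:chains}, the slopes at the nodes of the chain over $p_i$ form a subsequence of $\alpha_i^1,\ldots,\alpha_i^{a-1}$. They provide such a labelling, and hence lengths $\ell_1,\ldots,\ell_{a-1}$. Let $C''$ be obtained from $C'$ by contracting the chains over the markings. By Lemma~\ref{lem:horizontal}, the map on $C'$ amounts to positions and steps on $C''$, which form an object of $\Nf'_0$, together with positions and steps along each chain. The open conditions defining $\W^{(i)}$ say that the nodes and the marking map to $\Y$. The closed condition is the one in Lemma~\ref{lem:horizontal}. Conversely, any such data give a stable object, because each new component has degree vector a difference of two distinct lifts. This proves the isomorphism and the formula for $\psi'_i$.

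For the classes, consider one coordinate $\rho$. Its stack of horizontal sections on $C'$ lies in a vector bundle over the corresponding stack for $C''$ times a power of $\A$. It is cut out by the step equations, whose number is the rank of the bundle. By Lemma~\ref{lem:lci} both stacks are local complete intersections of the same dimension, so the equations form a regular sequence. Hence $g_\rho^!$ for $C'$ is $g_\rho^!$ for $C''$, followed by adding these variables and imposing these equations. Gysin maps commute, so we may do this for all $\rho$ at once. Intersecting with the puncturing offsets gives the claim.
\end{proof}

Put $\E=\E_N$ and $t=\ell_1\cdots\ell_N\colon\E\to\A$. Let $\A^k_\alpha\subseteq\A^k$ be the locus where $x_j=0$ for $\alpha_j<0$. Let $\Y_\alpha\subseteq\Y$ be its preimage, and put $\E_\alpha=(y^N)^{-1}(\Y_\alpha)$.

\begin{lemma}\label{lem:proper}
The map $(y^0,t)\colon\E\to\Y\times\A$ is separated and of Deligne--Mumford type. It restricts to a proper map $\E_\alpha\to\Y_\alpha\times\A$.
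\end{lemma}

\begin{proof}
Let $\mathcal B$ be the stack of steps in $\A^k$ of slope $\alpha$, from $x$ to $x'$ and of length $t$. By Lemma~\ref{lem:horizontal}, the one-marked curve $\PP^1[t]$ defines a map from $\mathcal B$ to $\Nf_0$ for $n=1$. The argument of Lemma~\ref{lem:factor}, applied to the contraction $\PP^1[\ell_1,\ldots,\ell_N]\to\PP^1[\ell_1\cdots\ell_N]$, gives $\E=\mathcal B\times_{\Nf_0}\Nf'_0$. So $\E\to\mathcal B$ is proper and of Deligne--Mumford type.

The map $(x,t)\colon\mathcal B\to\A^k\times\A$ is affine. By \eqref{eq:step} it takes the locus $x'\in\A^k_\alpha$ isomorphically onto $\A^k_\alpha\times\A$. Since $\Y\to\A^k$ is separated and representable, both claims follow.
\end{proof}

\subsection{Localisation}

\begin{proposition}\label{prop:legs}
Let $P$ be a weight for $\alpha$ which is polynomial on the cones of $\Sigma'$. Each $y^0\colon\W_a\to\Y_\alpha$ is proper. For $c\geq0$ we have, in $A_*(\Y_\alpha)$,
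\[
\sum_{a=1}^Ny^0_*\left(\left\{\frac{(t_a+u)^c\,P(y^{a-1}+u\alpha^a)}{\prod_{\alpha^a_\rho<0}(y^{a-1}_\rho+u\alpha^a_\rho)}\right\}_{u^0}\cap[\W_a]^\rf\right)
=\begin{cases}P^![\Y]&c=0,\\0&c>0.\end{cases}
\]
The braces denote the constant term of the expansion in $u^{-1}$.
\end{proposition}

\begin{proof}
Trivialising the line bundle of $t$ presents $\E$ as $[\widetilde\E/\Gm]$, with equivariant parameter $t$. By Lemma~\ref{lem:proper}, $\widetilde\E\to\Y$ is of Deligne--Mumford type. We may check the identity in each degree after replacing $\Y=[Y/T]$ by a smooth variety approximating it, as in the definition of equivariant Chow groups. Then $\widetilde\E$ is a Deligne--Mumford stack of finite type, and virtual localisation applies \cite{GP,AKLPR}.

\emph{Step 1: Fixed loci.} Consider the closed substacks
\[
\F_a=\{\ell_a=0,\text{ and }y^a_\rho=0\text{ for }\alpha^a_\rho<0\}\subseteq\E .
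\]
An automorphism of a point of $\E$ which is trivial on $y^0$ scales each $\ell_a$ by some $\lambda_a$. It then scales $y^a_\rho$ by $\prod_{b\leq a}\lambda_b^{\alpha^b_\rho}$. Away from $\F_a$, the earlier $\lambda_b$ determine $\lambda_a$ up to finitely many choices. So all fixed points lie over $\bigcup_a\F_a$.

On $\F_a$ we have $\supp\alpha^a\subseteq Z(y^a)$. If $b>a$ were the first later index with $\ell_b=0$, then $\alpha^a$ and $\alpha^b$ would be supported on a common cone, contradicting \eqref{eq:unique}. So the $\F_a$ are disjoint, and $\F_a$ lies in the open substack $\E_a\subseteq\E$ on which $\ell_b\neq0$ for all $b>a$.

\emph{Step 2: Normal bundles.} On $\E_a$, eliminate the $y^a_\rho$ with $\alpha^a_\rho\geq0$ using \eqref{eq:step}. Relative to $\E_{a-1}$, the remaining variables are $\ell_a$ and the $y^a_\rho$ with $\alpha^a_\rho<0$. Their weights $1$ and $\alpha^a_\rho$ are nonzero. The remaining equations $y^{a-1}_\rho=y^a_\rho\ell_a^{-\alpha^a_\rho}$ have weight zero, and they become $y^{a-1}_\rho=0$ on the fixed locus.

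Hence $\F_a=\W_a\times B\Gm$, and the fixed virtual class is $[\W_a]^\rf$. With $u=\ell_a=t-t_a$ we have $y^N=y^{a-1}+u\alpha^a$ on $\F_a$. The virtual normal bundle has Euler class
\[
n_a=u\prod_{\alpha^a_\rho<0}(y^{a-1}_\rho+u\alpha^a_\rho).
\]
If $\alpha_j<0$, then some $\rho$ has $\alpha^a_\rho<0$ and $(\nu_\rho)_j>0$. Thus $\F_a\subseteq\E_\alpha$, and $\W_a\to\Y_\alpha$ is proper by Lemma~\ref{lem:proper}.

\emph{Step 3: Residues.} Let $\Psi(t)\in A_*(\Y_\alpha\times\A)=A_*(\Y_\alpha)[t]$ be the pushforward of $P(y^N)^![\E]^\vir$. Over the open point of $\A$ we have $\E=\Y$, so $\Psi(0)=P^![\Y]$. Apply $P(y^N)^!$ to the localisation formula for $[\E]^\vir$ and push forward. Pushforward along $B\Gm\subseteq\A$ is multiplication by $t$, so
\[
\Psi(t)=t\sum_ay^0_*\left(\frac{P(y^{a-1}+u\alpha^a)}{n_a}\cap[\W_a]^\rf\right).
\]
Multiply by $t^{c-1}$ and take the coefficient of $t^{-1}$. On the left we get $\Psi(0)$ if $c=0$, and zero otherwise. On the right this coefficient is a residue at infinity, so it is unchanged by the substitution $t=t_a+u$. This gives the stated sum.
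\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a marking $i$ and put $z=\psi_i+t_a+u$. By Lemma~\ref{lem:factor} we have $z=\psi'_i+u$. By \eqref{eq:offset} on $C'$,
\[
y^{a-1}_\rho+u\alpha'_{i\rho}=\ev_i^*D'_\rho+\alpha'_{i\rho}z .
\]
For a Laurent series $F$ in $z^{-1}$, the constant term of $F(\psi'_i+u)$ is $[F]_+(\psi'_i)$. Expand $z^{d_i}$ in powers of $t_a+u$, with constant coefficient $\psi_i^{d_i}$. Take the product of $[\Nf'_0]^\vir$ with the identities of Proposition~\ref{prop:legs}, one marking at a time. By Lemma~\ref{lem:factor} we obtain
\[
\prod_i\psi_i^{d_i}\cap\prod_iP_i(y_i)^!\,[\Nf'_0]^\vir
=\sum_{\alpha'}\prod_iK^{d_i}_{P_i,\alpha'_i}(\psi'_i)\cap[\Nf'_{\alpha'}]^\rf
\]
after pushforward to $\Nf_\alpha$.

Restrict to the open substack used in Section~\ref{sec:edges}. The operations on the left are pulled back from $\Nf_0\times_{(\A^k)^n}\Y_1^n$. By Proposition~\ref{prop:edges} we may replace $[\Nf'_0]^\vir$ by $[\Lf]$, and hence by $[\Log_1]$. Now apply $\mu^!$, which commutes with proper pushforward. The left side becomes $\prod_i\psi_i^{d_i}\cap[\Punct_\Lambda(X|D)]^P$. By \eqref{eq:square}, the right side becomes a sum over $\Lambda'$ of the same insertions on $[\Ns_{\Lambda'}(X'|D')]^\rf$. Proposition~\ref{prop:roots} for $X'$ completes the proof.
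\end{proof}

\section{Failure level by level}

In this section $X=(\PP^1)^3$ with its toric boundary. Contact orders and their lifts are nonnegative, so the refined class is the usual logarithmic virtual class. Every blowup $X'$ is toric and has trivial logarithmic tangent bundle. Hence $\mu$ is smooth, the logarithmic virtual class is the fundamental class, and maps from smooth curves meeting the dense torus form a dense open subset of the logarithmic moduli space.

\subsection{Two counterexamples}
Write $X=S\times\PP^1$. Let $\beta$ be the fibre class, with two markings of contact order one along $S\times0$ and $S\times\infty$. Fix a torus-fixed point $o\in S$, and let $\epsilon$ be the exceptional class on $\mathrm{Bl}_oS$. Call a blowup \textbf{vertical} if all its centres lie over $\{0,\infty\}\subseteq\PP^1$.

\begin{lemma}\label{lem:vertical}
Let $X'$ be a vertical blowup in which the strict transforms of $S\times0$ and $S\times\infty$ both map to $\mathrm{Bl}_oS$. The integral of $\ev_1^*\epsilon\cdot\ev_2^*\epsilon$ is $-1$ in the logarithmic theory and $0$ in the orbifold theory.
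\end{lemma}

\begin{proof}
The logarithmic space is birational to $S$, and its two maps to $\mathrm{Bl}_oS$ coincide. So the first integral is $\epsilon^2=-1$.

For the second, use Proposition~\ref{prop:roots} and Lemma~\ref{lem:factor}. On $\Ns_\Lambda(X|D)=S$, the position $y_1$ lies in the open substack $\A^4\subseteq\A^6$ where the coordinates of $S\times0$ and $S\times\infty$ are nonzero. As the blowup is vertical, $\A^4$ is also open in $\Y$. Over it, $y^0_*(\epsilon\cap[\W^{(1)}]^\rf)$ has codimension one. It is supported on the codimension two stratum corresponding to $o$, so it vanishes.
\end{proof}

\begin{example}\label{ex:twopoints}
Let $X'$ be the blowup of $X$ at $(o,0)$ and $(o,\infty)$. No slope for $X$ lies in the interior of a two-dimensional cone. So every blowup of $X$ is slope-sensitive in the sense of \cite[Section~2.3]{BNR}, and the lemma contradicts \cite[Theorem~B]{BNR}.

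The discrepancy can be seen directly. The naive space of $X'$ has two components, both of the expected dimension. One is $\mathrm{Bl}_oS$, which contributes $-1$. The other is $\PP^1\times\PP^1$, which contributes $+1$. It parametrises the strict transform of $o\times\PP^1$ with a line attached in each exceptional plane.

Here $\psi_i=\ev_i^*\epsilon$, while $\int\psi_1\psi_2=0$ on $X$. This agrees with Theorem~\ref{thm:main}, in which only the nonnegative lift contributes. It also shows that the theorem would be false with punctured classes of $X'$ on the right.
\end{example}

\begin{example}\label{ex:depth}
Slope-sensitivity is insufficient even for insertions from the original pair. Let $B_1,B_2\subseteq S$ be the boundary curves through $o$. Obtain $X_1$ from $X$ by blowing up $B_1\times\{0,\infty\}$, and then the point $o$ in the strict transforms of $S\times0$ and $S\times\infty$. Regard $X_1$ as the original pair.

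With respect to the strict transforms of $B_1\times\PP^1$ and $B_2\times\PP^1$, the nonzero slopes are $\pm(1,0)$ and $\pm(0,1)$. The other two divisors dominating $\PP^1$ have slope zero. So slope-sensitivity asks for subdivisions only for pairs of divisors of which one lies over $0$ or $\infty$. By \cite[Section~2]{DCP} these are refined by a vertical blowup $X'\to X_1$. The lemma gives a logarithmic invariant $-1$ for $X_1$ and an orbifold invariant $0$ for $X'$.
\end{example}

\subsection{No blowup suffices}
A vector in the cocharacter lattice $\Z^3$ determines nonnegative contact orders on every $X'$. Let $B=\{1,\ldots,7\}\times\{1,2\}$, and for $b=(a,c)\in B$ put $m_b=(1,a,a^2)$. Take a marking $q_0$ of contact order $0$. For each $b\in B$ take markings $p_b^+,p_b^-,q_b$ of contact orders $m_b,-m_b,0$. Thus $n=43$, and the contact orders determine the curve class.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:never}
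For these numerical data and every iterated blowup $X'$, some product of evaluation classes and a class from $\overline M_{0,n}$ has different integrals in the logarithmic and orbifold theories of $X'$.
\end{theorem}

\begin{proof}
Consider stable curves with a central component carrying $q_0$ and with fourteen teeth, the tooth $b$ carrying $p_b^\pm$ and $q_b$. For $J\subseteq B$, let $Z_J\cong(\PP^1)^J\subseteq\overline M_{0,n}$ be the family in which the teeth in $J$ vary and all other components have fixed general moduli. Let $H$ be very ample on $X'$. For $|J|\leq2$ and $\delta\in A^{3-|J|}(X')$ put
\[
I(J,\delta)=\int[Z_J]\cdot\ev_{q_0}^*\delta\cdot\prod_{b\in J}\ev_{q_b}^*H^2 .
\]

\emph{Step 1: The orbifold integrals.} Apply the splitting axiom \cite[Section~5.3]{AGV}. For a tooth, let $m'$ be its vector of boundary degrees minus its contact orders. The image of $m'$ in $\Z^3$ is zero. As the $r_\rho$ are large, the node is twisted along $D'_\rho$ whenever $m'_\rho\neq0$. So $m'$ is supported on a cone, and therefore vanishes. Hence the nodes are untwisted, the classes of the teeth are determined, and the central component has degree zero.

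Push the contribution of tooth $b$ forward to $X'$ by evaluation at its node. By dimension we get a multiple $c_b[X']$ if $b\notin J$, and a divisor class $\eta_b$ if $b\in J$. Thus
\begin{equation}\label{eq:orb}
I^{\mathrm{orb}}(J,\delta)=\prod_{b\notin J}c_b\cdot\int_{X'}\delta\prod_{b\in J}\eta_b .
\end{equation}

\emph{Step 2: The logarithmic integrals.} The logarithmic space is birational to $\overline M_{0,n}\times X'$, with $y=\ev_{q_0}$ as second coordinate. Placing $q_0$ at infinity,
\[
\ev_{q_b}=y\prod_{b'\in B}\left(\frac{q_b-p_{b'}^+}{q_b-p_{b'}^-}\right)^{m_{b'}}.
\]
Let $\Delta\subseteq\overline M_{0,n}$ be the union of the boundary divisors for which the contact orders on one side have nonzero sum in $\Z^3$. The product is a morphism to the torus away from $\Delta$. So all $\ev_{q_b}$ extend to a logarithmic modification of $(\overline M_{0,n}|\Delta)\times(X'|D')$, on which we may compute the integral. The subvariety $Z_J$ is transverse to the strata of $\Delta$, so its class pulls back to that of the strict transform of $Z_J\times X'$.

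On $Z_J$ the cross-ratios with $b'\neq b$ equal $1$. Hence $\ev_{q_b}=\lambda_b^{m_b}y$, where $\lambda_b$ is the modulus of the tooth. The integral may therefore be computed on any model resolving the rational map $(\lambda,y)\mapsto(y,(\lambda_b^{m_b}y)_{b\in J})$ from $(\PP^1)^J\times X'$.

Fix $a$, and put $m=(1,a,a^2)$ and $J_a=\{(a,1),(a,2)\}$. The graphs of the maps $\lambda\mapsto\lambda^my$ define a rational map from $X'$ to the Hilbert scheme of $\PP^1\times X'$. Resolve it by $p\colon X''\to X'$, with $X''$ smooth and projective. Let $\pi\colon\mathcal C\to X''$ be the flat family and $f\colon\mathcal C\to X'$ the evaluation. Put $\gamma=\pi_*f^*H^2\in A^1(X'')$ and $\Theta=p_*\gamma$. Computing on $X'$, on $\mathcal C$ and on $\mathcal C\times_{X''}\mathcal C$ gives
\[
I^{\log}(\emptyset,\delta)=\deg\delta,\qquad I^{\log}(\{b\},\delta)=\delta\cdot\Theta\quad(b\in J_a),\qquad I^{\log}(J_a,H)=p^*H\cdot\gamma^2 .
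\]
Suppose that the two theories agree. Comparing with \eqref{eq:orb}, we find that $\prod_bc_b=1$, and then that $\eta_b/c_b$ is numerically equivalent to $\Theta$ for $b\in J_a$. Therefore
\begin{equation}\label{eq:false}
p^*H\cdot\gamma^2=H\cdot\Theta^2 .
\end{equation}

\emph{Step 3: Choice of direction.} Take a maximal cone of the fan of $X'$ inside the orthant with signs $(+,+,-)$. It contains none of the vectors $\pm(1,a,a^2)$. Any three of the vectors $(1,a,a^2)$ are independent, so the three facet planes contain at most six of the seven. Choose $a$ so that $m$ lies on none of these planes. After possibly replacing $m$ by $-m$, which does not change the orbits, $m$ acts on the corresponding chart $\Aff^3\subseteq X'$ with weights $w_1,w_2>0>w_3$.

\emph{Step 4: Contradiction.} Let $S'\in|H|$ be general. Then $S''=p^{-1}(S')$ is a smooth surface birational to $S'$, and $S'$ contains a point $o=(0,0,c)$ of the chart with $c\neq0$. For $y_1,y_2\in\Bbbk^*$, the arc $(\varepsilon^{w_1}y_1,\varepsilon^{w_2}y_2,c)$ tends to $o$ as $\varepsilon\to0$. The orbit through it contains $(y_1,y_2,\varepsilon^{-w_3}c)$, which tends to $(y_1,y_2,0)$. So the fibres of $\mathcal C$ over $p^{-1}(o)$ sweep out a surface in $X'$. It follows that $\gamma\cdot C_0>0$ for some curve $C_0\subseteq p^{-1}(o)$.

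Write $\gamma|_{S''}=p^*\Theta|_{S''}-E$, where $E$ is a combination of curves contracted by $S''\to S'$. Then $E\cdot C_0<0$, so $E\neq0$. The intersection form on contracted curves is negative definite. Hence
\[
p^*H\cdot\gamma^2=H\cdot\Theta^2+E^2<H\cdot\Theta^2,
\]
which contradicts \eqref{eq:false}.
\end{proof}

\end{document}
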